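\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\ms}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\title[Semilinear damped wave equations]{Critical exponent and exact lifespan asymptotics for the semilinear wave equation with space-time dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the semilinear wave equation with the damping term $a(x)(1+t)^{-\beta}u_t$, where $a(x)\sim a_0|x|^{-\alpha}$, in the effective range $\alpha<2$, $\beta>-1$, $\alpha+\beta<1$. For $\alpha<n$ we prove that the critical exponent is $1+2/(n-\alpha)$, as conjectured by Wakasugi and by Nishihara, Sobajima and Wakasugi. Above this exponent we obtain global solutions for small polynomially decaying data, with the optimal decay rates and the asymptotic profile. At and below it we prove small data blow-up, for $|u|^{p-1}u$ as well as for $|u|^p$, and we determine the asymptotics of the lifespan, including the leading constant. In the remaining case $n=1\le\alpha$, the nonlinearity $|u|^p$ causes small data blow-up for every $p>1$.
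\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the initial value problem
\begin{equation}\label{dw}
\begin{cases}
u_{tt}-\Delta u+a(x)b(t)u_t=f(u),& (t,x)\in(0,\infty)\times\R^n,\\
(u,u_t)(0,x)=\ep(u_0,u_1)(x),& x\in\R^n,
\end{cases}
\end{equation}
for a real-valued $u$ and a small $\ep>0$. The function $a$ is continuous and positive, and
\begin{equation}\label{coef}
\begin{gathered}
\lim_{|x|\to\infty}|x|^{\alpha}a(x)=a_0>0,\qquad b(t)=(1+t)^{-\beta},\\
\alpha<2,\qquad \beta>-1,\qquad \alpha+\beta<1.
\end{gathered}
\end{equation}
The model case is $a(x)=a_0\jb{x}^{-\alpha}$, with $\jb{x}=(1+|x|^2)^{1/2}$. We take
$$
f(u)=\pm|u|^p\quad\text{or}\quad\pm|u|^{p-1}u,\qquad p>1,\quad (n-2)p\le n.
$$
These assumptions are in force throughout. Let $T(\ep)$ be the lifespan of the solution in $H^1\times L^2$. We look for the critical exponent $p_c$: for $p>p_c$ all small localized data should give $T(\ep)=\infty$, while for $p\le p_c$ suitable data should give $T(\ep)<\infty$ however small $\ep$ is.

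For $a=b=1$ and $f(u)=|u|^p$, the works of Li and Zhou \cite{LiZ}, Todorova and Yordanov \cite{TY} and Zhang \cite{Z} show that $p_c$ is the exponent $1+2/n$ found by Fujita \cite{F} for the heat equation. Ikehata and Tanizawa \cite{IT} treated data without compact support, and Ikehata and Ohta \cite{IO} proved subcritical blow-up for $|u|^{p-1}u$. Lin, Nishihara and Zhai \cite{LNZ} found the same exponent for $a=1$, $|\beta|<1$. For $\beta=0$ and $0\le\alpha<1$, Ikehata, Todorova and Yordanov \cite{ITY} showed that it becomes
\begin{equation}\label{pc}
p_c=1+\frac{2}{n-\alpha}.
\end{equation}
When $a$ is constant, the order of $T(\ep)$, or of $\log T(\ep)$ if $p=p_c$, is known \cite{LiZ,LaZ,FIW,II,ISW}; these results parallel those of Lee and Ni \cite{LN} for the heat equation. Upper bounds for space-dependent damping are given in \cite{IW,IS}. For the linear problem with $\beta=0$ and polynomial weights we refer to Sobajima and Wakasugi \cite{SW}.

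Less is known when the damping depends on both variables. In the model case with $\alpha,\beta\ge0$, Wakasugi \cite{W} proved global existence above the exponent \eqref{pc} for exponentially decaying data, with an arbitrarily small loss in the decay rates. He left open the blow-up for $p\le p_c$. Related work is due to Khader \cite{Kh}.\footnote{For $\beta<0$, the threshold for global existence attributed to \cite{Kh} in \cite{NSW} is smaller than \eqref{pc}. That part of the quoted statement is incompatible with the conjecture of \cite{NSW} and with Theorem \ref{thm2}. We make no use of it.} Nishihara, Sobajima and Wakasugi \cite[Conjecture (i)]{NSW} conjectured that \eqref{pc} is critical for $|u|^p$ in the whole range \eqref{coef}. For compactly supported data and $\alpha<0$, they proved global existence if $|\beta|<1$, or if $\beta=1$ and $a_0$ is large, and they proved blow-up if $\beta\in\{0,1\}$. For these two values of $\beta$ the adjoint linear equation has the explicit positive solution $1/b(t)$, which is what the test function method requires; see also \cite{W2} for noneffective damping in one dimension. To our knowledge, blow-up has remained open whenever $\alpha\ne0$ and $\beta\notin\{0,1\}$.

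We prove the conjecture, and describe the solutions on both sides of $p_c$. For $\alpha<n$ let $p_c$ denote the number \eqref{pc}, and set
$$
d=n-\alpha,\qquad \kappa=\frac{1+\beta}{2-\alpha}\in(0,1),\qquad
\theta=\kappa\Big(\frac{2}{p-1}-d\Big).
$$
Thus $\theta$ has the sign of $p_c-p$. We also set
$$
a_*(y)=a_0|y|^{-\alpha},\qquad
z(y)=\frac{(1+\beta)a_0}{(2-\alpha)^2}|y|^{2-\alpha},\qquad
g=\frac{e^{-z}}{\int a_*e^{-z}dy},\qquad \Gamma=\int g^p\,dy.
$$
The data are taken from the space $\cX_m$ with the norm
$$
\|(u_0,u_1)\|_{\cX_m}^2=\int_{\R^n}\big(u_0^2+\jb{x}^{2m}(u_1^2+|\nabla u_0|^2)\big)dx.
$$

\begin{theorem}\label{thm1}
Let $\alpha<n$, $p>p_c$ and $m>\frac n2+\max\{1-\alpha,0\}$. There are $\ep_0,C>0$ such that, if $\|(u_0,u_1)\|_{\cX_m}\le1$ and $\ep\le\ep_0$, then $T(\ep)=\infty$ and, with $R=(1+t)^\kappa$,
\begin{align}
\int_{\R^n}\jb{x/R}^{2m-2}u^2dx&\le C\ep^2(1+t)^{-(1+\beta)\frac{n-2\alpha}{2-\alpha}},\label{dec1}\\
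\int_{\R^n}\jb{x/R}^{2m}(u_t^2+|\nabla u|^2)dx&\le C\ep^2(1+t)^{-(1+\beta)(\frac{n-\alpha}{2-\alpha}+1)}.\label{dec2}
\end{align}
As $t\to\infty$, the mass $M(t)=\int(b^{-1}u_t+au)dx$ has a limit $M_\infty$, and
\begin{equation}\label{prof}
R^du(t,R\,\cdot)\to M_\infty g\quad\text{in } L^1(a_*dy)\cap L^2(a_*dy).
\end{equation}
The same holds for $f=0$. In that case $M_\infty=\ep\cM(u_0,u_1)$, where $\cM$ is a bounded linear functional on $\cX_m$ which is nonzero on some compactly supported data. In the nonlinear case $M_\infty=\ep\cM(u_0,u_1)+o(\ep)$ as $\ep\to0$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha<n$, $1<p\le p_c$ and $m=\frac n2+1+|\alpha|+\frac{2(p+1)}{p-1}$. Let $(u_0,u_1)\in\cX_m$, and suppose that $\cM=\cM(u_0,u_1)$ satisfies $\cM f(\cM)>0$. Then $T(\ep)<\infty$ for all small $\ep$, and
\begin{align}
\lim_{\ep\to0}\ep^{1/\theta}\,T(\ep)&=L_*|\cM|^{-1/\theta}&&\text{if } p<p_c,\label{life1}\\
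\lim_{\ep\to0}\ep^{p-1}\log T(\ep)&=\frac{1}{(p-1)\Gamma|\cM|^{p-1}}&&\text{if } p=p_c.\label{life2}
\end{align}
The constant $L_*\in(0,\infty)$ depends only on $n,p,\alpha,\beta,a_0$. It is the blow-up time of the nonnegative solution of
\begin{equation}\label{dirac}
s^{-\beta}a_*V_s-\Delta V=V^p
\end{equation}
for which $a_*V(s)$ tends to the Dirac mass as $s\to0$, in the sense of \eqref{init1} below.
\end{theorem}

The condition $\alpha<n$ excludes from \eqref{coef} only the case $n=1\le\alpha$, where \eqref{pc} is meaningless. There the critical exponent is infinite.

\begin{theorem}\label{thm3}
Let $n=1\le\alpha<2$ and $f(u)=\pm|u|^p$ with any $p>1$. There are compactly supported data in $H^1\times L^2$ such that $T(\ep)<\infty$ for all small $\ep$.
\end{theorem}

\begin{remark}
By \eqref{prof}, the rates \eqref{dec1} and \eqref{dec2} are optimal whenever $M_\infty\ne0$. For $f(u)=|u|^p$, Theorem \ref{thm2} covers an open half-space of data; for $f(u)=|u|^{p-1}u$ it covers all data outside a hyperplane. If $\beta\in\{0,1\}$, then $\cM=\int(u_1+(a-\beta)u_0)dx$, which is the quantity used in \cite{NSW}. In general we have no closed formula for $\cM$. The value of $m$ in Theorem \ref{thm2} is not meant to be optimal.
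\end{remark}

\begin{remark}
We have not found the limits \eqref{life1} and \eqref{life2} in the literature even for $a=b=1$. In that case \eqref{life2} reads
$$
\lim_{\ep\to0}\ep^{2/n}\log T(\ep)=2\pi n\Big(1+\frac2n\Big)^{n/2}\Big|\int_{\R^n}(u_0+u_1)dx\Big|^{-2/n}.
$$
\end{remark}

Theorem \ref{thm1} also removes the loss from the exponentially weighted estimates of \cite[Theorem 1.1]{W}.

\begin{corollary}\label{cor}
Let $a=a_0\jb{x}^{-\alpha}$, $\alpha,\beta\ge0$, $p>p_c$, $\delta>0$, and
$$
\psi(t,x)=\frac{(1+\beta)a_0}{(2-\alpha)^2(2+\delta)}\frac{\jb{x}^{2-\alpha}}{(1+t)^{1+\beta}}.
$$
If $\int e^{2\psi(0,x)}(u_1^2+|\nabla u_0|^2+u_0^2)dx\le1$ and $\ep$ is small, then \eqref{dec1} and \eqref{dec2} hold with both weights replaced by $e^{2\psi}$.
\end{corollary}

Our proofs need no solution of the adjoint equation. We first bound a weighted energy up to a compact term. Here a multiplier of Morawetz type \cite{Mo} handles the region near the origin, where the damping is weak if $\beta\ge1$. Rescaling and compactness then show that a small solution is governed by its mass, which obeys an approximate ordinary differential equation. This is in the spirit of the renormalization method \cite{BKL} and of the scaling variables of \cite{EK,GR,W3}. For $p\le p_c$, the rescaled solutions converge to a nonnegative solution of \eqref{dirac}, which blows up. To transfer the blow-up to \eqref{dw}, we use Levine's concavity method \cite{Le}: if the waves lived longer, the limit would dissipate only finite energy, and we show that this is impossible.

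\section{Proof of Theorem \ref{thm1}}
From now on we write $t$ in place of $1+t$. Thus the data are given at $t=1$, and the damping coefficient is $c=a(x)t^{-\beta}$. We put $F(u)=uf(u)/(p+1)$, so that $F'=f$, and $p'=p/(p-1)$. We write $v_\pm=\max\{\pm v,0\}$ and $L^q(w)=L^q(\R^n,w\,dy)$. Integrals without limits are over $\R^n$. We often use Ehrling's lemma: a norm which is compact with respect to a Hilbert norm is bounded by an arbitrarily small multiple of the latter plus a multiple of any weaker norm.

Up to and including Proposition \ref{main}, we assume only that $\alpha<n$ and
\begin{equation}\label{mu}
\mu:=m-1+\frac n2>\max\Big\{d,\ n-1,\ \frac{2}{p-1}\Big\},
\end{equation}
and we allow $f=0$. Condition \eqref{mu} holds in Theorems \ref{thm1} and \ref{thm2}.

For $R\ge1$ let $a_R(y)=R^\alpha a(Ry)$. Then $a_R(y)\to a_*(y)$ as $R\to\infty$ for $y\neq0$, and
$$
C^{-1}\underline a\le a_R\le C\bar a,\qquad
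\underline a=\min\{|y|^{-\alpha},\jb{y}^{-\alpha}\},\quad
\bar a=\max\{|y|^{-\alpha},\jb{y}^{-\alpha}\}.
$$
Let $W(y)=\max\{1,|y|\}^{2m}$, and let $H$ be the completion of $C_0^\infty$ under $\|v\|_H^2=\int W|\nabla v|^2$. The Hardy and Poincar\'e inequalities give
\begin{equation}\label{hardy}
\int\jb{y}^{2m-2}v^2\le C\|v\|_H^2,
\end{equation}
and $H$ contains every $v\in H^1$ with $\|v\|_H<\infty$. Let $1\le q<\infty$ and $(n-2)q\le2n$. By the Sobolev inequality, $\|v\|_{L^q(r<|y|<2r)}\le Cr^{n/q-\mu}\|v\|_H$ for $r\ge1$. Hence
\begin{equation}\label{emb}
H\subset L^q(\jb{y}^k)\quad\text{if } k+n<q\mu,
\end{equation}
and the embedding is compact if $(n-2)q<2n$. Note that $p\mu>\mu+2>n$, and that $\bar a\in L^r_{\rm loc}$ for some $r>\max\{1,n/2\}$. It follows that $H\subset L^{2p}(W)$, and that $H$ is compactly embedded in
$$
Z=L^1(\bar a)\cap L^2(\bar a)\cap L^p\cap L^{p+1}(W).
$$

\begin{proposition}\label{local}
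For data in $\cX_m$, the pair $(u,u_t)$ is continuous with values in $\cX_m$ during the whole lifespan, and is unbounded there if $T(\ep)<\infty$. Let $u^{\rm lin}$ solve the linear equation with data $(u_0,u_1)$. For each $t_1$ and all small $\ep$, the solution exists on $[1,t_1]$ and differs there from $\ep u^{\rm lin}$ by $O(\ep^p)$ in $\cX_m$, uniformly for bounded sets of data.
\end{proposition}

\begin{proof}
Since $c\ge0$, the energy inequality bounds the linear flow in $\cX_m$ on bounded time intervals. If $a$ is unbounded, one first takes compactly supported data and then uses density. The map $f:H\to L^2(W)$ is Lipschitz on bounded sets, so the usual contraction argument applies in $\cX_m$, as it does in $H^1\times L^2$; compare \cite{IT,NSW}. The two lifespans agree. Indeed, the part of the data outside a large ball is small in $\cX_m$. By finite propagation speed, on a given bounded time interval $u$ therefore coincides for large $|x|$ with a solution bounded in $\cX_m$.
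\end{proof}

Let $\en=\frac12(u_t^2+|\nabla u|^2)$. For a locally Lipschitz weight $\Phi(t,x)$ we have
\begin{equation}\label{en}
\frac{d}{dt}\int\Phi(\en-F(u))+\int\Phi cu_t^2=\int\Phi_t(\en-F(u))-\int u_t\nabla\Phi\cdot\nabla u.
\end{equation}
For the weights used below, this and the other multiplier identities are justified by regularization and by approximation with compactly supported data.

We put $R=t^\kappa$, $\rho=R/t=t^{\kappa-1}$, $y=x/R$, $\nu=\kappa(2d+2-n)$, and
\begin{gather*}
v(t,y)=R^du(t,Ry),\qquad v_1(t,y)=R^{d+1}u_t(t,Ry),\\
N(t)^2=\int W(v_1^2+|\nabla v|^2)dy=2t^\nu\int W(x/R)\,\en\,dx.
\end{gather*}
By \eqref{hardy}, both \eqref{dec1} and \eqref{dec2} follow from $N\le C\ep$. Since $t^{1+\beta}=R^{2-\alpha}$, we have $c=tR^{-2}a_R(y)$. The mass $M=\int(t^\beta u_t+au)dx$ satisfies
\begin{equation}\label{mass}
M=\int(a_Rv+\rho v_1)dy,\qquad
tM'=t^{\theta(p-1)}\int f(v)dy+\beta\rho\int v_1dy.
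\end{equation}
Here $\|v_1\|_{L^1}+\|\nabla v\|_{L^1}\le CN$, because $m>n/2$. In particular $|M|\le CN$.

\begin{lemma}\label{LY}
There are $t_0,\delta_0,\eta_0,C>0$ with the following property. If $t_1\ge t_0$ and $\tau^\theta N(\tau)\le\delta_0$ on $[t_1,t]$, then
\begin{equation}\label{ly}
N(t)^2\le4\Big(\frac{t_1}{t}\Big)^{\eta_0}N(t_1)^2
+C\int_{t_1}^t\Big(\frac\tau t\Big)^{\eta_0}\|v(\tau)\|_{L^2(\bar a)}^2\frac{d\tau}{\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Let $4\eta_0=2m\kappa-\nu=2\kappa(\mu-d)>0$ and $\Phi=W(x/R)$. The derivatives of $\Phi$ vanish for $|y|<1$. For $|y|>1$,
$$
t\Phi_t=-2m\kappa\Phi,\qquad \frac{t|\nabla\Phi|^2}{c\,\Phi}\le C|y|^{\alpha-2}\Phi.
$$
As $\alpha<2$, \eqref{en} and the Schwarz inequality give $L\ge1$ and $C_1>0$ such that
\begin{multline}\label{ly1}
t\frac d{dt}\int\Phi(\en-F(u))+(\nu+3\eta_0)\int\Phi\en+\frac t2\int cu_t^2\\
\le C_1\int_{|y|\le L}\en\,dx+C\int\Phi|u|^{p+1}.
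\end{multline}

To cancel the first term on the right we use the multiplier
$$
\mathcal Pu=X\cdot\nabla u+\chi(y)u,\qquad X=\zeta(y)x.
$$
Here $0<r<1$, and $\zeta\in C_0^\infty(|y|<r)$ satisfies $0\le\zeta\le1$ and $\zeta=1$ for $|y|\le r/2$. The function $\chi\in C_0^\infty(|y|<2L)$ is nonnegative. It equals $(n-1)/2$ for $|y|\le r/4$, is at least $(n-1)/2$ for $|y|\le r/2$, and is a large constant for $r/2\le|y|\le L$. Integration by parts yields
\begin{multline}\label{mor}
\frac d{dt}\int u_t\mathcal Pu+\int\mathfrak q\\
=\int(f(u)-cu_t)\mathcal Pu-\int u\nabla\chi\cdot\nabla u+\int u_t(X_t\cdot\nabla u+\chi_tu),
\end{multline}
where all derivatives are taken in $(t,x)$, and
$$
\mathfrak q=\Big(\frac12\operatorname{div}X-\chi\Big)(u_t^2-|\nabla u|^2)+\sum_{i,k}\partial_iX_k\,\partial_iu\,\partial_ku.
$$
For $|y|\le r/2$ we have $\mathfrak q=\en+(\chi-\frac{n-1}2)(|\nabla u|^2-u_t^2)$. The choice of $\chi$ thus gives
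$$
\mathfrak q\ge\en\,\mathbf 1_{\{|y|\le L\}}-C_ru_t^2\,\mathbf 1_{\{r/4\le|y|\le2L\}}.
$$
Moreover,
$$
C_1c|u_t\mathcal Pu|\le\frac t4cu_t^2+2C_1^2a_R\big(|y|^2\zeta^2|\nabla u|^2+R^{-2}\chi^2u^2\big).
$$
Since $a_R|y|^2\zeta^2\le C(r^{2-\alpha}+r^2)$, we can fix $r$ so that the gradient term here is at most $\eta_0\en$. Then we take $t_0$ so large that $tc=\rho^{-2}a_R\ge4C_1C_r$ for $r/4\le|y|\le2L$ and $t\ge t_0$. The other terms satisfy
\begin{gather*}
t^\nu\int|u\nabla\chi\cdot\nabla u|\le CN\|v\|_{L^2(\bar a)},\\
t^\nu\int|u_t|\big(|X_t\cdot\nabla u|+|\chi_tu|+t^{-1}|\mathcal Pu|\big)\le C\rho N^2,\\
t^\nu\int\big(\Phi|u|^{p+1}+|f(u)\mathcal Pu|\big)\le C(t^\theta N)^{p-1}N^2.
\end{gather*}
Set $\mathcal E=t^\nu\int\Phi(\en-F(u))+C_1t^{\nu-1}\int u_t\mathcal Pu$ and $\vartheta=\rho+(t^\theta N)^{p-1}$. Then $|\mathcal E-\frac12N^2|\le C\vartheta N^2$. Adding $C_1$ times \eqref{mor} to \eqref{ly1}, we obtain
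$$
t\mathcal E'+\eta_0N^2\le C\vartheta N^2+CN\|v\|_{L^2(\bar a)}.
$$
If $t_0$ is large and $\delta_0$ is small, it follows that $N^2/4\le\mathcal E\le N^2$ and $t\mathcal E'+\eta_0\mathcal E\le C\|v\|^2_{L^2(\bar a)}$. This implies \eqref{ly}.
\end{proof}

Next we pass to the parabolic limit. Given solutions $u_j$ and numbers $T_j\to\infty$, $\lambda_j>0$, we define
$$
U_j(s,y)=\lambda_j^{-1}T_j^{\kappa d}u_j(T_js,T_j^\kappa y).
$$
With $\rho_j=T_j^{\kappa-1}\to0$, $c_j=s^{-\beta}a_{T_j^\kappa}$ and $\ell_j=\lambda_jT_j^\theta$, the equation becomes
\begin{equation}\label{resc}
\rho_j^2\partial_s^2U_j-\Delta U_j+c_j\partial_sU_j=\ell_j^{p-1}f(U_j).
\end{equation}
For any function $V(s,y)$ write $V^\sharp(s,y)=s^{\kappa d}V(s,s^\kappa y)$. Then $\lambda_jU_j^\sharp(s)$ is the function $v(T_js)$ associated with $u_j$. Let $N_j,M_j$ be the quantities $N,M$ for $u_j$, and put
$$
K_j(s)=\int W\big(\rho_j^2(\partial_sU_j)^2+|\nabla U_j|^2\big).
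$$
For $s$ in a compact subset of $(0,\infty)$, $K_j(s)$ is comparable to $N_j(T_js)^2/\lambda_j^2$, and $|\nabla W|^2\le Cc_jW^2$. The energy identity for \eqref{resc} therefore gives
\begin{equation}\label{enj}
\frac d{ds}\Big(K_j-2\ell_j^{p-1}\int WF(U_j)\Big)+\int Wc_j(\partial_sU_j)^2\le CK_j.
\end{equation}

We call $V$ \emph{admissible} on an interval $I\subset(0,\infty)$ if it is weakly continuous in $H$, belongs to $H^1_{\rm loc}(I;L^2(a_*))$, and $V_s\in L^2_{\rm loc}(I;L^2(Wa_*))$. Solutions of parabolic equations are always understood to be admissible distributional solutions. The test functions applied to them below are justified by cutting off at infinity and using \eqref{hardy} and $\nabla V\in L^1$.

\begin{lemma}\label{cpt}
Suppose that $\ell_j\to\ell<\infty$, and that $\limsup_j\sup_{I'}K_j<\infty$ for each compact interval $I'\subset I$. Then a subsequence of $U_j$ converges in every $C(I';Z)$ to a solution $V$ of
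\begin{equation}\label{par}
s^{-\beta}a_*V_s-\Delta V=\ell^{p-1}f(V).
\end{equation}
Along it, $M_j(T_js)/\lambda_j\to\int a_*V(s)$ and $\|V^\sharp(s)\|_H\le\liminf N_j(T_js)/\lambda_j$.
\end{lemma}

\begin{proof}
By \eqref{enj}, $(Wc_j)^{1/2}\partial_sU_j$ is bounded in $L^2(I'\times\R^n)$. So the $U_j$ are uniformly H\"older continuous in $L^2(\underline a)$. They are bounded in $H$, and hence equicontinuous in $Z$ by Ehrling's lemma. The Arzel\`a--Ascoli theorem gives the limit $V$. The weak limit of $(Wc_j)^{1/2}\partial_sU_j$ is $(Ws^{-\beta}a_*)^{1/2}V_s$, as one sees away from $y=0$. Since $c_j^{1/2}$ converges strongly in $L^2_{\rm loc}$, we get $c_j\partial_sU_j\to s^{-\beta}a_*V_s$ as distributions, also across $y=0$. Finally, $\rho_j^2\partial_s^2U_j\to0$ as distributions, and $f(U_j)\to f(V)$ in $L^1$. The last two assertions follow from \eqref{mass} and weak lower semicontinuity.
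\end{proof}

We now study \eqref{par} with $\ell=0$. Put $\gamma=d/(2-\alpha)$. We have
\begin{equation}\label{zid}
|\nabla z|^2=(1+\beta)a_*z,\qquad \Delta z=\kappa d\,a_*=(1+\beta)\gamma a_*,
\end{equation}
so that $G(s,y)=s^{-\kappa d}g(s^{-\kappa}y)$ is a solution. We need a spectral gap in a space with a polynomial weight. Fix $\gamma_1>\gamma$ with $(2-\alpha)\gamma_1<2\mu-d$. For $k>\gamma_1$ define
$$
w_k=\begin{cases}e^z,&z\le k,\\ e^k(z/k)^{\gamma_1},&z>k,\end{cases}\qquad
P_k=\begin{cases}z/2,&z\le k,\\ \gamma_1-\gamma_1^2/(2z),&z>k.\end{cases}
$$
If we write $w_k=e^{\phi(z)}$, then $P_k=z\phi'-\frac12z(\phi')^2$. Let
$$
B(\Psi)=\int(|\nabla\Psi|^2+a_*\Psi^2),\qquad
Q_k(\Psi)=2\int|\nabla\Psi|^2+(1+\beta)\int a_*(P_k-\gamma)\Psi^2.
$$
By the choice of $\gamma_1$ and \eqref{emb}, we have $w_k\le C_kW$, $B(w_k^{-1/2})<\infty$, and $B(w_k^{1/2}v)\le C_k\|v\|_H^2$.

\begin{lemma}\label{gap}
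There are $k$ and $c_0,C>0$ such that, whenever $B(\Psi)<\infty$,
$$
Q_k(\Psi)\ge c_0B(\Psi)-C\Big(\int a_*w_k^{-1/2}\Psi\Big)^2.
$$
\end{lemma}

\begin{proof}
Since $Q_k(\Psi)\ge2\int|\nabla\Psi|^2-\kappa d\int a_*\Psi^2$, it suffices to prove the inequality with $\int a_*\Psi^2$ in place of $B(\Psi)$. If this fails for all large integers $k$, there are $\Psi_k$ with
$$
\int a_*\Psi_k^2=1,\qquad Q_k(\Psi_k)+k\Big(\int a_*w_k^{-1/2}\Psi_k\Big)^2\le\frac1k.
$$
Then $B(\Psi_k)$ is bounded and $\int a_*w_k^{-1/2}\Psi_k\to0$. A subsequence converges to some $\Psi$, weakly for $B$ and strongly in $L^2(a_*)$ on balls. Outside a fixed ball, $P_k-\gamma$ has a positive lower bound independent of large $k$. Hence $\int a_*\Psi_k^2$ over that ball stays away from zero, and $\Psi\ne0$. By Fatou's lemma, $\int a_*z\Psi^2<\infty$ and, in view of \eqref{zid},
$$
0\ge2\int|\nabla\Psi|^2+\int\Big(\frac12|\nabla z|^2-\Delta z\Big)\Psi^2
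=2\int\Big|\nabla\Psi+\frac12\Psi\nabla z\Big|^2.
$$
So $\Psi$ is a nonzero multiple of $e^{-z/2}$. But $\int_{z>k}a_*w_k^{-1}=Ce^{-k}k^\gamma$, so that $w_k^{-1/2}\to e^{-z/2}$ in $L^2(a_*)$. Thus $\int a_*e^{-z/2}\Psi=0$, a contradiction.
\end{proof}

We fix this $k$ and write $w=w_k$, $Q=Q_k$.

\begin{lemma}\label{liou}
If $V$ solves \eqref{par} with $\ell=0$ on $(0,1]$ and $V^\sharp$ is bounded in $H$, then $V=(\int a_*V(1))\,G$.
\end{lemma}

\begin{proof}
The integral $\int a_*V$ is constant, so $Y=V-(\int a_*V)G$ is a solution with $\int a_*Y=0$. Put
$$
\Psi=w^{1/2}Y^\sharp,\qquad J=\int a_*\Psi^2=s^{\kappa d}\int a_*w(s^{-\kappa}y)Y^2dy.
$$
Test the equation with $w(s^{-\kappa}y)Y$ and change variables. Using \eqref{zid} and the identity $\nabla v\cdot\nabla(wv)=|\nabla(w^{1/2}v)|^2-|\nabla w^{1/2}|^2v^2$, we find
\begin{equation}\label{Jid}
sJ'=-Q(\Psi).
\end{equation}
Lemma \ref{gap} gives $sJ'\le-c_0J$. Since $J$ is bounded as $s\to0$, it vanishes.
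\end{proof}

The next proposition says that a small solution is controlled by its mass.

\begin{proposition}\label{main}
{\rm(i)} There are $t_*,\delta_*,A>0$ such that, if $t_1\ge t_*$ and $u$ is a solution with $t^\theta N(t)\le\delta_*$ on $[t_1,t_2]$, then
$$
\max_{[t_1,t_2]}N\le A\Big(N(t_1)+\max_{[t_1,t_2]}|M|\Big).
$$
{\rm(ii)} For every $\eta>0$ there is $\delta>0$ such that, if $u$ is a solution with $N\le\lambda$ on $[1,t]$ and $t^{-1}+t^\theta\lambda\le\delta$, then $\|v(t)-M(t)g\|_Z\le\eta\lambda$.
\end{proposition}

\begin{proof}
If (i) fails, there are solutions $u_j$ on intervals $[t_j,T_j]$, with $t_j\to\infty$, on which
$$
t^\theta N_j\le1/j,\qquad N_j\le\lambda_j:=N_j(T_j),\qquad N_j(t_j)+|M_j|<\lambda_j/j.
$$
By \eqref{ly} and Gronwall's inequality, $\lambda_j\le C(T_j/t_j)^CN_j(t_j)$. Hence $T_j/t_j\to\infty$, and Lemma \ref{cpt} applies on $(0,1]$ with $\ell=0$. The limit satisfies $\|V^\sharp\|_H\le1$ and $\int a_*V=0$, so $V=0$ by Lemma \ref{liou}. Now apply \eqref{ly} on $[sT_j,T_j]$, divide by $\lambda_j^2$ and let $j\to\infty$. We get $1\le4s^{\eta_0}$ for every $s\in(0,1)$, which is false.

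If (ii) fails, we obtain counterexamples at times $T_j\to\infty$ with $\lambda_jT_j^\theta\to0$. Lemmas \ref{cpt} and \ref{liou} show that $U_j(1)-\lambda_j^{-1}M_j(T_j)g\to0$ in $Z$ along a subsequence, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Now $\theta<0$. Let $t_1\ge t_*$ and $\bar N(t)=\max_{[t_1,t]}N$. As long as $\bar N\le\min\{1,\delta_*\}$, \eqref{mass} gives
\begin{equation}\label{Mder}
|tM'|\le C(t^{\theta(p-1)}+t^{\kappa-1})N,
\end{equation}
and Proposition \ref{main}(i) gives
$$
\bar N\le CN(t_1)+C(t_1^{\theta(p-1)}+t_1^{\kappa-1})\bar N.
$$
The constant is independent of $t_1$. For large $t_1$ we conclude that $\bar N\le2CN(t_1)$. Fix such a $t_1$. Proposition \ref{local} and continuity show that, for small $\ep$, the solution is global and $N\le C\ep$. By \eqref{Mder}, $M$ has a limit, and \eqref{prof} follows from Proposition \ref{main}(ii).

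The argument includes $f=0$, so $\cM$ is well defined and bounded. By \eqref{Mder}, $M(t)/\ep$ converges as $t\to\infty$ uniformly in $\ep$. Together with Proposition \ref{local}, this gives $M_\infty/\ep\to\cM$.

Finally, take $0\le\phi\in C_0^\infty$, $\phi\ne0$, and consider the linear solution with $v(t_1)=\phi$ and $v_1(t_1)=0$. For large $t_1$ the above bounds give $N\le C\|\phi\|_H$ on $[t_1,\infty)$, and so
$$
M_\infty=\int a_{t_1^\kappa}\phi+O(t_1^{\kappa-1})>0.
$$
Solving backward to $t=1$, we obtain compactly supported data with $\cM>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The problem is locally solvable in the energy space with the weight $e^{2\psi}$, and the solution continues while that norm is bounded \cite[Proposition 2.1]{W}. Direct calculation gives
$$
-t\psi_t=(1+\beta)\psi,\qquad 2|\nabla\psi|^2\le-c\psi_t,\qquad \Delta\psi+|\nabla\psi|^2\ge C^{-1}R^{-2}.
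$$
For the last bound use $\Delta\psi\ge C^{-1}c/t$ if $|x|\le R$, and use $|\nabla\psi|^2$ otherwise. Put $N_\psi^2=2t^\nu\int e^{2\psi}\en$. From
$$
\int e^{2\psi}|\nabla u|^2=\int|\nabla(e^\psi u)|^2+\int(\Delta\psi+|\nabla\psi|^2)e^{2\psi}u^2
$$
we get $\|e^\psi v\|_{H^1}\le CN_\psi$ in the variable $y$. So it suffices to show that $N_\psi\le C\ep$. Take $\Phi=e^{2\psi}$ in \eqref{en}, and use
\begin{gather*}
|u_t\nabla\Phi\cdot\nabla u|\le\Phi(cu_t^2-\psi_t\en),\\
(1+\beta)\psi\Phi\ge(\nu+2)\Phi-C,\qquad (1+\psi)\Phi\le Ce^{(p+1)\psi}.
\end{gather*}
By the Sobolev inequality and $\theta<0$, the function $\mathcal E_\psi=t^\nu\int\Phi(\en-F(u))$ satisfies
$$
\mathcal E_\psi=\tfrac12N_\psi^2+O(N_\psi^{p+1}),\qquad
t\mathcal E_\psi'+N_\psi^2\le CN^2+CN_\psi^{p+1}.
$$
Since $N\le C\ep$ by Theorem \ref{thm1}, a continuity argument gives $N_\psi\le C\ep$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
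In this section $\theta\ge0$, and $m$ is as in Theorem \ref{thm2}. Replacing $u$ by $-u$ if necessary, we assume that $\cM>0$ and $f(u)=u^p$ for $u\ge0$. We use the smaller weight and the norm
$$
\omega(y)=\max\{1,|y|\}^{4(p+1)/(p-1)},\qquad \|v\|_*=\|v\|_{L^{p+1}(\omega)}.
$$
The choice of $m$ ensures that $\omega\le W$ and $\int\omega(1+\bar a)v^2\le C\|v\|_H^2$.

We begin with three lemmas on the parabolic equation. The first is a maximum principle starting from $s=0$.

\begin{lemma}\label{maxp}
Let $Y$ be the difference of two solutions of \eqref{par} on $(0,s_1]$, with $Y^\sharp$ bounded in $H$. Write its equation as $s^{-\beta}a_*Y_s-\Delta Y=\Pi Y$. With $\sigma=\log s$, put
$$
\tilde\Pi(s,y)=s^{2\kappa}(\Pi\mathbf 1_{\{Y>0\}})(s,s^\kappa y),\quad
\pi(\sigma)=\|\jb{y}^2\tilde\Pi\|_{L^{\frac{p+1}{p-1}}},\quad
\ms(\sigma)=\int a_*Y_+.
$$
Suppose that $\pi$ is locally bounded, and that one of the following holds as $\sigma\to-\infty$:
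\begin{itemize}
\item[(a)] $\pi=O(|\sigma|^{-2})$ and $\ms\to0$;
\item[(b)] $\pi=o(|\sigma|^{-1})$ and $\ms=O(|\sigma|^{-\iota})$ for some $\iota>0$.
\end{itemize}
Then $Y\le0$.
\end{lemma}

\begin{proof}
Let $\Psi=w^{1/2}Y_+^\sharp$, $J=\int a_*\Psi^2$ and $B=B(\Psi)$. Note that $J$ is bounded. We have $\jb{y}^{-2}\le Ca_*$ for $|y|\ge1$. So the Gagliardo--Nirenberg inequality, and Ehrling's lemma on the unit ball, give
$$
\|\jb{y}^{-1}\Psi\|_{L^{p+1}}^2\le\eta B+C_\eta J\qquad(\eta>0).
$$
The same inequality shows that $\jb{y}^{-1}w^{-1/2}\in L^{p+1}$. We test the equation with $w(s^{-\kappa}y)Y_+$, as in \eqref{Jid}, and also with $\min\{kY_+,1\}$, letting $k\to\infty$. With a dot for $d/d\sigma$, Lemma \ref{gap} and H\"older's inequality yield
\begin{gather}
\dot J=-Q(\Psi)+2\int\tilde\Pi\Psi^2\le-c_0B+C\ms^2+2\pi(\eta B+C_\eta J),\label{Jdot}\\
\dot\ms\le\int\tilde\Pi\,w^{-1/2}\Psi\le C\pi B^{1/2}.\notag
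\end{gather}
Let $\bar\pi=C'|\sigma|^{-2}$ with $C'$ large in case (a), and $\bar\pi=\eta'|\sigma|^{-1}$ with $\eta'>0$ in case (b). For sufficiently negative $\sigma$,
$$
\dot J\le-\frac{c_0}2B+C\ms^2,\qquad \frac{d}{d\sigma}\ms^2\le C\bar\pi(\ms^2+B),\qquad \frac{d\bar\pi}{d\sigma}\le\frac{c_0}4\bar\pi.
$$
Hence there are $C_2,C_3$, independent of $\bar\pi$, such that $\mathcal L=\ms^2+C_2\bar\pi J$ satisfies $\dot{\mathcal L}\le C_3\bar\pi\mathcal L$. In case (b) choose $\eta'$ so that $C_3\eta'<\min\{2\iota,1\}$. In both cases
$$
\mathcal L(\sigma)\le\mathcal L(\sigma_0)\exp\Big(C_3\int_{\sigma_0}^\sigma\bar\pi\Big)\to0\qquad(\sigma_0\to-\infty).
$$
Thus $J=0$ for small $s$. Since $\ms^2\le CJ$, \eqref{Jdot} and Gronwall's inequality give $J=0$ on $(0,s_1]$.
\end{proof}

In the next two proofs we use the time $\tau=s^{1+\beta}/(1+\beta)+{\rm const}$, in which \eqref{dirac} reads $a_*V_\tau-\Delta V=V^p$. The following theorem of Fujita type is proved by the test function method of \cite{Z}. We choose the test function so that the singularity of $a_*$ produces no error.

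\begin{lemma}\label{fuj}
A nonnegative solution of \eqref{dirac} on $[s_1,\infty)$ vanishes identically.
\end{lemma}

\begin{proof}
Let $\tau=0$ correspond to $s_1$. Take $0\le\zeta\in C_0^\infty(|y|<2)$ with $\zeta=1$ for $|y|\le1$, and put
$$
\varphi(\tau,y)=\Big[\zeta(y)\Big(1-\tau+\frac{z(y)}{\kappa d}\Big)\Big]_+^{2p'}\qquad(\tau\ge0).
$$
By \eqref{zid}, $a_*\varphi_\tau+\Delta\varphi\ge0$ for $|y|<1$. For $|y|\ge1$ its modulus is at most $C\varphi^{1/p}$. Testing with $\varphi_r=\varphi(r^{\alpha-2}\tau,y/r)$ and using $V\ge0$, we get
$$
\iint V^p\varphi_r\le\frac C{r^2}\iint_{|y|\ge r}V\varphi_r^{1/p}
\le Cr^{\frac{d+2}{p'}-2}\Big(\iint_{|y|\ge r}V^p\varphi_r\Big)^{1/p}.
$$
The power of $r$ is nonpositive because $p\le p_c$, and $\varphi_r\to1$ boundedly as $r\to\infty$. Hence $\iint V^p<\infty$. The right side then tends to zero, so $V=0$.
\end{proof}

\begin{lemma}\label{reg}
Let $V\ge0$ solve \eqref{dirac} on a bounded interval $[s_0,s_*)$, where $s_0>0$. If $\int_{s_0}^{s_*}\!\int\omega a_*V_s^2\,dy\,ds<\infty$, then $\|V(s)\|_*$ is bounded.
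\end{lemma}

\begin{proof}
The function $D(\tau)=\int\omega a_*V_\tau^2$ is integrable, so $V$ is bounded in $L^2(\omega a_*)$. We claim that for almost every $\tau$, all $\eta>0$, and all $\phi$ with $B(\phi)<\infty$,
\begin{equation}\label{form}
\int V^{p-1}\phi^2\le\eta\int|\nabla\phi|^2+C_\eta(1+D(\tau))\int a_*\phi^2.
\end{equation}

Let $\lambda=\lambda_0(1+D(\tau))$, where $\lambda_0\ge1$ is a large constant. For $y_0\in\R^n$, let $\Omega$ be the ball with centre $y_0$ whose radius $r$ is determined by
$$
r^2(|y_0|+r)^{-\alpha}=\lambda^{-1}.
$$
The left side increases from $0$ to $\infty$ with $r$, since $\alpha<2$. If $\lambda_0$ is large, then $r\le(1+|y_0|)/4$ for all $y_0$. As $p\le p_c$, we have $p'>\max\{1,n/2\}$, and so $4p'-n-2>0$. On the doubled ball we therefore have
$$
\omega\ge r^{4p'-n-2},\qquad \int_{2\Omega}a_*\le Cr^n(|y_0|+r)^{-\alpha}=Cr^{n-2}\lambda^{-1}.
$$
By the Schwarz inequality, $\int_{2\Omega}a_*|V_\tau|\le Cr^{n-2p'}$. Test the equation at time $\tau$ with $\zeta^{2p'}$, where $\zeta$ is a cutoff equal to $1$ on $\Omega$ and supported in $2\Omega$. Since $V\ge0$, Young's inequality gives
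\begin{equation}\label{morrey}
\int_\Omega V^p\le Cr^{n-2p'}+C\int_{2\Omega}a_*|V_\tau|\le Cr^{n-2p'}.
\end{equation}
On the other hand,
\begin{equation}\label{ball}
\|\phi\|_{L^{2p}(\Omega)}^2\le r^{2-n/p'}\Big(\eta\int_\Omega|\nabla\phi|^2+C_\eta\lambda\int_\Omega a_*\phi^2\Big).
\end{equation}
Indeed, with $r^{-2}$ in place of $\lambda a_*$, this is the rescaled Ehrling inequality for the compact embedding $H^1\subset L^{2p}$ on the unit ball. Furthermore, $\lambda r^2a_*(y)=a_0(|y|/(|y_0|+r))^{-\alpha}$. The part of $\Omega$ where this is less than $\iota$ has relative measure tending to zero as $\iota\to0$, uniformly in $y_0$ and $r$. By H\"older's inequality, the contribution of that part can be absorbed into the left side. This proves \eqref{ball}. Now combine \eqref{morrey} and \eqref{ball} with
$$
\int_\Omega V^{p-1}\phi^2\le\Big(\int_\Omega V^p\Big)^{1/p'}\|\phi\|_{L^{2p}(\Omega)}^2.
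$$
By the Besicovitch theorem, any bounded set is covered by such balls with overlap bounded in terms of $n$. Summing over the balls, we obtain \eqref{form}.

Let $\phi=\omega^{1/2}(V(\tau+h)-V(\tau))$ with $h>0$. Since $|\nabla\omega^{1/2}|^2\le Ca_*\omega$,
$$
\frac12\frac d{d\tau}\int a_*\phi^2+\int|\nabla\phi|^2
\le\int\big(pV(\tau+h)^{p-1}+pV(\tau)^{p-1}+Ca_*\big)\phi^2.
$$
Thus \eqref{form} gives $\frac d{d\tau}\int a_*\phi^2\le C(1+D(\tau)+D(\tau+h))\int a_*\phi^2$. Apply Gronwall's inequality from a time $\tau_1$ at which $V$ is differentiable in $L^2(\omega a_*)$. Dividing by $h^2$ and letting $h\to0$, we find that $D$ is essentially bounded for $\tau>\tau_1$.

Finally, test the equation with $\omega V$, and use \eqref{form} with $\phi=\omega^{1/2}V$. For almost every $\tau>\tau_1$ we get
$$
\int|\nabla(\omega^{1/2}V)|^2\le\|V\|_*^{p+1}+C,\qquad
\|V\|_*^{p+1}\le\frac12\int|\nabla(\omega^{1/2}V)|^2+C.
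$$
As $\|V\|_*$ is continuous in time, the lemma follows.
\end{proof}

The hypothesis of Lemma \ref{reg} will come from the following form of the concavity argument.

\begin{lemma}\label{lev}
Let $0<s_0<s_1<s_2$. Suppose that the $U_j$ solve \eqref{resc} with $\ell_j=1$ on $[s_0,s_2]$, and that $K_j(s_0)$ is bounded. Then $\int_{s_0}^{s_1}\!\int\omega c_j(\partial_sU_j)^2dy\,ds$ is bounded.
\end{lemma}

\begin{proof}
We drop the index $j$; all constants are independent of it. We have $|c_s|\le Cc$ and $|\nabla\omega|^2\le Cc\,\omega^2$. Define
\begin{gather*}
\mathcal A=\rho^2\!\int\omega U_s^2,\quad
\mathcal G=\int\omega|\nabla U|^2,\quad
\mathcal D=\int\omega cU_s^2,\quad
\mathcal J=\int\omega(c+\rho^2)U^2,\\
E=\frac{\mathcal A+\mathcal G}2-\int\omega F(U),\qquad
\mathcal Y=\mathcal A+\int_{s_0}^s\mathcal D,\\
I=1+\rho^2\!\int\omega U^2+\int_{s_0}^s\mathcal J.
\end{gather*}
At $s_0$ the quantities $E,\mathcal J,I,I'$ are bounded, and $\int_{s_0}^sI\le CI(s)$. Write $\int\omega cU^2$ as its initial value plus the integral of its derivative. The Schwarz inequality then gives
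\begin{equation}\label{I1}
|I'|\le\mathcal J+2\rho^2\Big|\int\omega UU_s\Big|\le2\sqrt{I\mathcal Y}+CI.
\end{equation}
By the equation and $Uf(U)=(p+1)F(U)$,
\begin{align*}
I''&=(p+3)\mathcal A+(p-1)\mathcal G-2(p+1)E\\
&\qquad-2\int U\nabla\omega\cdot\nabla U+\int\omega c_sU^2+2\rho^2\int\omega UU_s,\\
E'&=-\mathcal D-\int U_s\nabla\omega\cdot\nabla U\le-\frac{p+3}{2(p+1)}\mathcal D+C\mathcal G.
\end{align*}
Put $\mathcal B=\int_{s_0}^s\mathcal G$. Using \eqref{I1}, we deduce that
\begin{equation}\label{I2}
I''\ge(p+3)\mathcal Y+\frac{p-1}2(\mathcal B'-C_4\mathcal B)-C(\sqrt{I\mathcal Y}+I).
\end{equation}
In particular, $\mathcal B'-C_4\mathcal B\le\frac2{p-1}I''+CI$. Multiply this by $e^{-C_4s}$, integrate, and integrate the term with $I''$ twice by parts. We obtain $\mathcal B\le C(|I'|+I)$. Inserting this bound and \eqref{I1} in \eqref{I2}, we arrive at
\begin{equation}\label{I3}
I''\ge\frac{p+7}2\mathcal Y-CI.
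\end{equation}
Since $(p+7)/2>4$, \eqref{I1} and \eqref{I3} show that $\xi=I'/I$ satisfies $\xi'\ge c_1\xi^2-C$ with $c_1>0$. Fix $s_3\in(s_1,s_2)$. As $\xi$ stays finite up to $s_2$, it has a uniform upper bound on $[s_0,s_3]$. So $I$ and $I'$ are bounded above there. Integration of \eqref{I3} now gives
\[
(s_3-s_1)\int_{s_0}^{s_1}\mathcal D\le\int_{s_0}^{s_3}\mathcal Y\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: the growth of the mass.}
By Proposition \ref{local} and the linear case of Theorem \ref{thm1}, we can let $t_\ep\to\infty$ so slowly, as $\ep\to0$, that
$$
t_\ep\le\log(1/\ep),\qquad \max_{[1,t_\ep]}N\le C\ep,\qquad M(t_\ep)/\ep\to\cM.
$$
Let $\bar M(t)=\max_{[t_\ep,t]}|M|$. As long as $\tau^\theta N(\tau)\le\delta_*$ on $[t_\ep,t]$, Proposition \ref{main}(i) gives
\begin{equation}\label{NM}
\max_{[1,t]}N\le A_1\bar M(t),
\end{equation}
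with $A_1$ independent of $\ep$. Let $0<\delta<\delta_*/A_1$, and let $\ep$ be small in terms of $\delta$. Let $S=S(\ep,\delta)$ be the supremum of the times of existence at which $t^\theta\bar M(t)<\delta$. By continuity, \eqref{NM} holds up to $S$. If $S<\infty$, then the solution exists beyond $S$, and $S^\theta\bar M(S)=\delta$.

In this step, $o(1)$ denotes a quantity which is uniformly small on $[t_\ep,S)$ when both $\ep$ and $\delta$ are small. By \eqref{mass}, \eqref{NM} and Proposition \ref{main}(ii),
$$
tM'=t^{\theta(p-1)}\big(\Gamma f(M)+o(1)\bar M^p\big)+O(t^{\kappa-1}\bar M).
$$
While $M\ge\bar M/2$, the first term is positive. Hence $M(t)\ge M(\tau)-Ct_\ep^{\kappa-1}\bar M(t)$ for $t_\ep\le\tau\le t$. By continuity, $M=(1+O(t_\ep^{\kappa-1}))\bar M$ on all of $[t_\ep,S)$. The last term is thus $O(t^{\kappa-1})M$, and we remove it by an integrating factor. This gives a function $\tilde M=(1+O(t_\ep^{\kappa-1}))M$ such that
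\begin{equation}\label{ode}
-t\frac d{dt}\tilde M^{1-p}=\big((p-1)\Gamma+o(1)\big)t^{\theta(p-1)}\qquad\text{on }[t_\ep,S).
\end{equation}
If $p=p_c$, it follows that $S<\infty$ and
\begin{equation}\label{logS}
\lim_{\delta\to0}\limsup_{\ep\to0}\Big|\ep^{p-1}\log S(\ep,\delta)-\frac1{(p-1)\Gamma\cM^{p-1}}\Big|=0.
\end{equation}

\emph{Step 2: the limit for small $s$.}
Fix a small $\delta$ and any sequence $\ep_j\to0$. We rescale the corresponding solutions with
$$
T_j=\begin{cases}(\ep_j\cM)^{-1/\theta},&p<p_c,\\ S(\ep_j,\delta),&p=p_c,\end{cases}
\qquad \lambda_j=T_j^{-\theta}.
$$
Then $\ell_j=1$ and $t_{\ep_j}/T_j\to0$. The maximal time of $U_j$ is $L_j=(1+T(\ep_j))/T_j$.

Suppose that $p<p_c$. Integration of \eqref{ode} gives
$$
(\tilde M(T_js)/\lambda_j)^{1-p}=(\tilde M(t_{\ep_j})/\lambda_j)^{1-p}+O(s^{\theta(p-1)})
$$
for $t_{\ep_j}\le T_js<S$, and the first term on the right tends to $1$. So there is $s_0>0$ such that $S>s_0T_j$ and $\bar M(s_0T_j)\le2\lambda_j$ for large $j$. By \eqref{NM} and Lemma \ref{cpt}, a subsequence of $U_j$ converges on $(0,s_0]$ to a solution $V$ of \eqref{par} with $\ell=1$, and $\int a_*V(s)\to1$ as $s\to0$. By Proposition \ref{main}(ii),
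\begin{equation}\label{init1}
\|V^\sharp(s)\|_H=O(1),\qquad \|V^\sharp(s)-g\|_Z\to0\qquad(s\to0).
\end{equation}

Suppose that $p=p_c$, and put $s_0=1$. Integration of \eqref{ode} backward from $S$ gives $\bar M(T_js)\le C(1+|\log s|)^{-1/(p-1)}$ for $t_{\ep_j}\le T_js\le T_j$. Again we obtain a limit $V$ on $(0,s_0]$, now with $\int a_*V(1)=\delta$. Since $M>0$, we have $v_-\le|v-Mg|$. So \eqref{NM} and Proposition \ref{main}(ii) yield, as $s\to0$,
\begin{equation}\label{init2}
\|V^\sharp(s)\|_H=O\big(|\log s|^{-\frac1{p-1}}\big),\qquad
\|V_-^\sharp(s)\|_Z=o\big(|\log s|^{-\frac1{p-1}}\big).
\end{equation}

In both cases $V\ne0$. Moreover, $V$ and each of its continuations are nonnegative, and thus solve \eqref{dirac}. To see this, apply Lemma \ref{maxp} to $Y=0-V$. Here
$$
\pi\le Cs^{\theta(p-1)}\|V_-^\sharp\|_Z^{p-1},\qquad \ms\le C\|V_-^\sharp\|_Z,
$$
so \eqref{init1} gives (a), and \eqref{init2} gives (b).

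If $p<p_c$, case (a) also applies to the difference of two solutions satisfying \eqref{init1}, for which $\pi=O(s^{\theta(p-1)})$. Hence \eqref{dirac} has a unique maximal nonnegative solution satisfying \eqref{init1}. We denote its interval of existence by $(0,L_*)$. Lemma \ref{fuj} shows that $L_*<\infty$.

\emph{Step 3: convergence of the lifespans.}
H\"older's inequality, \eqref{emb} and Ehrling's lemma give
$$
\int W|U|^{p+1}\le C\|U\|_*^{p-1}\|\jb{y}^{m-2}U\|_{L^{p+1}}^2
\le\|U\|_*^{p-1}\big(\eta\|U\|_H^2+C_\eta\|U\|_*^2\big).
$$
Recall that $K_j(s_0)$ is bounded. From \eqref{enj}, Gronwall's inequality and the proof of Lemma \ref{cpt}, we obtain the following statement.
\begin{itemize}
\item[$(*)$] If $s\le\bar s$ and $\|U_j\|_*\le\Lambda$ on $[s_0,s]$, then on $[s_0,s]$ there are a bound for $K_j$ and a modulus of continuity for $U_j$ in $Z$ which depend on $\Lambda$ and $\bar s$, but not on $j$ or $s$.
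\end{itemize}

Pass to a subsequence along which $\sup_{[s_0,s]}K_j$ has a limit in $[0,\infty]$ for each rational $s>s_0$. Here the supremum is read as $\infty$ if $s\ge L_j$. Let $s_*$ be the supremum of those $s$ for which the limit is finite. By $(*)$ we have $s_*>s_0$, and clearly $\liminf L_j\ge s_*$. Further extractions do not change $s_*$. By Lemma \ref{cpt}, we may assume that $U_j\to V$ on $(0,s_*)$. Step 2 and Lemma \ref{fuj} show that $V\ge0$ and $s_*<\infty$.

We claim that $\|V\|_*$ is unbounded on $[s_0,s_*)$. Suppose that $\|V\|_*\le\Lambda$ there. For each $s<s_*$ we then have $\|U_j\|_*\le\Lambda+1$ on $[s_0,s]$ if $j$ is large. By $(*)$, there is $h>0$, independent of $s$ and $j$, such that $U_j$ exists on $[s_0,s+h]$ with $\|U_j\|_*\le\Lambda+2$ and with $K_j$ uniformly bounded. For $s>s_*-h$ this contradicts the definition of $s_*$. The claim is proved. In particular, $s_*=L_*$ if $p<p_c$.

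If $\limsup L_j>s_*$, then Lemma \ref{lev} applies to a subsequence with $s_1=s_*$. Weak lower semicontinuity gives $\int_{s_0}^{s_*}\!\int\omega a_*V_s^2<\infty$. By Lemma \ref{reg}, this contradicts the claim. Therefore $L_j\to s_*$.

The sequence $\ep_j$ was arbitrary. For $p<p_c$ we have thus proved \eqref{life1}. For $p=p_c$ we have proved that $S(\ep,\delta)\le1+T(\ep)\le C_\delta S(\ep,\delta)$ for small $\ep$, and \eqref{life2} follows from \eqref{logS}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}
We may assume that $f(u)=|u|^p$. Now \eqref{coef} forces $-1<\beta<0$. As in Haraux \cite{H}, we estimate the Riemann invariants $r_\pm=u_t\pm u_x$, which satisfy
$$
(\partial_t\mp\partial_x)r_\pm=-\frac c2(r_++r_-)+f(u).
$$
Let $u$ have compact support in $x$, and put $\mathcal V=\int(|r_+|+|r_-|)dx$. Since $(r_++r_-)(\operatorname{sgn}r_++\operatorname{sgn}r_-)\ge0$, we have
\begin{equation}\label{TV}
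\mathcal V'\le2\|f(u)\|_{L^1},\qquad \|u\|_{L^\infty}\le\mathcal V.
\end{equation}
We use the modified mass $M_1=\int(t^\beta u_t+(a-\beta t^{\beta-1})u)dx$, for which
\begin{equation}\label{M1}
M_1'=t^\beta\int f(u)\,dx-\beta(\beta-1)t^{\beta-2}\int u\,dx.
\end{equation}

Take $0\le\phi\in C_0^\infty(-1,1)$, $\phi\neq0$. The linear solution with data $(\phi,0)$ at time $t_1$ is supported in $|x|\le t$ for $t\ge t_1$. By \eqref{TV}, it is bounded there independently of $t_1$. So its modified mass tends to a limit $M_0=\int a\phi+O(t_1^\beta)$. Fix $t_1$ so large that $M_0>0$, and let $(u_0,u_1)$ be the data of this solution at $t=1$.

The solution of \eqref{dw} is supported in $|x|\le Ct$, so \eqref{TV} gives $\mathcal V'\le Ct\mathcal V^p$. Suppose that it is global. Then $\mathcal V\le C\ep$ up to the time $\tau_\ep=c_2\ep^{-(p-1)/2}$, where $c_2>0$ is small. By \eqref{M1}, $M_1(\tau_\ep)\ge M_1(t_2)-C\ep t_2^\beta$ for $t_2\le\tau_\ep$. We fix $t_2$ large and compare $u/\ep$ with the linear solution on $[1,t_2]$. This gives $M_1(\tau_\ep)\ge\ep M_0/2$ for small $\ep$.

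Let $\zeta\ge0$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $L>\tau_\ep$ put $\varphi(t)=\zeta(t/L)^{2p'}$. Multiplying the equation by $t^\beta\varphi$ and integrating over $t\ge\tau_\ep$, we obtain
$$
M_1(\tau_\ep)+\iint t^\beta|u|^p\varphi=\iint u\big((t^\beta\varphi)''-a\varphi'\big).
$$
Here $|(t^\beta\varphi)''|\le Ct^{\beta-2}\varphi^{1/p}$ and $|\varphi'|\le CL^{-1}\varphi^{1/p}\mathbf 1_{[L,2L]}$. Young's inequality and the support property give
$$
M_1(\tau_\ep)\le C\int_{\tau_\ep}^\infty t^{\beta+1-2p'}dt+CL^{-(1+\beta)(p'-1)}\int a^{p'}dx.
$$
The last integral is finite, because $\alpha p'>1$. Letting $L\to\infty$, we find
$$
\frac{\ep M_0}2\le C\tau_\ep^{\beta-\frac2{p-1}}\le C\ep\,\tau_\ep^\beta.
$$
Since $\beta<0$, this is impossible for small $\ep$. \qed

\end{document}
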